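# Finite-time blowup of the magnetic field in three-dimensional compressible magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth, non-vacuum, finite-energy solutions of the three-dimensional compressible MHD equations in which the magnetic field itself becomes infinite at one point in finite time. The density, velocity and temperature blow up with it. The result holds for ideal MHD for every adiabatic exponent $\gamma>4/3$. For $\gamma=5/3$ it holds for the full system with viscosity, heat conduction and Spitzer resistivity. In these cases the initial magnetic field can be prescribed, provided it does not vanish at the chosen point. We determine the exact blowup rate and profile of the field.

## 1. Introduction

We study, on $\mathbb R^3$ and for $\gamma>1$, the system
$$
\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+\nabla(\rho\theta)=\operatorname{curl}B\times B+\operatorname{div}\mathbb S(u),\\
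&\tfrac1{\gamma-1}\rho(\theta_t+u\cdot\nabla\theta)+\rho\theta\operatorname{div}u=k\Delta\theta+\mathbb S(u):\nabla u+\eta|\operatorname{curl}B|^2,\\
&B_t=\operatorname{curl}(u\times B)-\operatorname{curl}(\eta\operatorname{curl}B),\qquad \operatorname{div}B=0 .
\end{aligned}\tag{1}
$$
Here $\mathbb S(u)=\mu(\nabla u+\nabla u^T)+\mu'(\operatorname{div}u)I$, and either $\mu=\mu'=0$, or $\mu>0$ and $2\mu+3\mu'\ge0$. The conductivity $k\ge0$ is constant. The resistivity is $\eta=\eta_0\theta^{-\beta}$ with $\eta_0,\beta\ge0$. Ideal MHD is the case $\mu=k=\eta_0=0$, and Spitzer's law for an ionized plasma is $\beta=3/2$.

The question is whether $\|B(t)\|_\infty$ can become infinite at the first singular time of a smooth solution.

### Previous results

**Blowup of $B$.** Dai and Yang [DY] proved it for a one-dimensional model of MHD. For incompressible MHD, Dai [D] constructed instantaneous blowup, which occurs along a non-unique continuation of a smooth solution.

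**Singularities in compressible MHD.** In the ideal case, breakdown of $C^1$ solutions and shock formation are known [Ra, CL, ACY]. In the viscous case, breakdown is known with vacuum or with density decaying at infinity [Ro, HXY, GH1]. None of these results shows that $B$ becomes unbounded.

**Implosion without a magnetic field.** Merle, Raphaël, Rodnianski and Szeftel [MRRS] constructed smooth implosions for the barotropic Euler and Navier–Stokes equations. Further profiles were found in [BCG, SWWZ], and non-radial perturbations were treated in [CGSS]. Very recently, Gu and Huang [GH2] obtained radial implosion for (1) with $B\equiv0$.

There is also a classical reduction: planar ideal flows with $B=\rho e_3$ and $\gamma=2$ solve a barotropic Euler system. An implosion of that system is singular along a whole line and has infinite energy in $\mathbb R^3$. No radial reduction is available for a point singularity, since a smooth radial divergence-free field vanishes.

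To our knowledge, Theorem 1 gives the first smooth finite-energy solutions of a three-dimensional MHD system on $\mathbb R^3$ whose magnetic field becomes unbounded at the first singular time.

### Profiles

For $1<r<2-1/\gamma$ put $\kappa=2(r-1)/(\gamma-1)$, so that $\gamma\kappa<2$. Let $\bar\varrho>0$ be a smooth radial function and $\bar U$ a smooth radial vector field. Set
$$\bar c=\bar\varrho^{(\gamma-1)/2},\qquad \bar\Theta=\bar c^2/\gamma,\qquad w=y+\bar U .$$
We call $(r,\bar\varrho,\bar U)$ an *admissible profile* if, for some $c_0\in(0,1]$ and all $j\ge0$,
$$w\cdot\nabla\bar\varrho+\kappa\bar\varrho+\bar\varrho\operatorname{div}\bar U=0,\qquad (r-1)\bar U+w\cdot\nabla\bar U+\bar\Theta\nabla\log(\bar\varrho\bar\Theta)=0,\tag{P1}$$
$$\bar c\gtrsim\langle y\rangle^{1-r},\qquad |\nabla^j(\bar U,\bar c)|\lesssim_j\langle y\rangle^{1-r-j},\tag{P2}$$
$$I+\nabla\bar U\ge(|\nabla\bar c|+c_0)I .\tag{P3}$$

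These are the profile properties listed in [CGSS, §1.3], where $\bar c$ is written $\alpha\bar S$. Condition (P3) combines radial and angular repulsivity. Let
$$r^*=1+\frac{2}{\big(1+\sqrt{2/(\gamma-1)}\big)^2}\ \ (\gamma\le\tfrac53),\qquad r^*=\frac{3\gamma-1}{2+\sqrt3(\gamma-1)}\ \ (\gamma\ge\tfrac53).$$
We use the following known results. Properties (P2) and (P3) for these profiles are given in [CGSS, §1.3 and Appendix] and [SWWZ, Theorem 1.1].

* **(E1)** For every $\gamma>1$ there is an admissible profile [BCG].
* **(E2)** There are admissible profiles with $r$ arbitrarily close to $r^*$ for $\gamma=7/5$ [BCG], for $\gamma=5/3$ [SWWZ], and for every $\gamma<1+2/\sqrt3$ satisfying the non-degeneracy condition $S_\infty\ne0$ of [MRRS]. By analyticity and a numerical check in [MRRS], that condition excludes at most countably many $\gamma$.

Define
$$\delta_1=\kappa+r-2,\qquad\delta_2=2\beta(r-1)+r-2,\qquad \Phi(y)=\Big(\frac3{\bar\varrho(0)}\int_0^1t^2\bar\varrho(ty)\,dt\Big)^{1/3}y .$$

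### New results

**Theorem 1.** Fix an admissible profile. Assume $\delta_1>0$ if $(\mu,k)\neq(0,0)$, and $\delta_2>0$ if $\eta_0>0$. Let $(\rho_*,u_*,\theta_*,B_0)$ be smooth and constant outside a compact set, with $\rho_*,\theta_*>0$ and $\operatorname{div}B_0=0$. Assume one of the following.

* **Case $n=0$:** $\gamma>4/3$ and $B_0(0)\ne0$. Put $\lambda=2\kappa/3$.
* **Case $n=1$:** $\kappa>1$, the functions $\rho_*,\theta_*$ are even, the fields $u_*,B_0$ are odd, and $\nabla B_0(0)\neq0$. Put $\lambda=\kappa-1$.

Let $x_0>0$, and let $T>0$ be sufficiently small. Then there are smooth $\rho_0>0$, $u_0$, $\theta_0>0$, equal to $\rho_*,u_*,\theta_*$ for $|x|\ge x_0$, such that the solution of (1) with data $(\rho_0,u_0,\theta_0,B_0)$ is smooth on $[0,T)$. With $L=(r(T-t))^{1/r}$, it has the following properties as $t\uparrow T$.

1. $\|B\|_\infty\asymp L^{-\lambda}$, $\ \|\rho\|_\infty\asymp L^{-\kappa}$, $\ \|u\|_\infty\asymp L^{1-r}$, $\ \|\theta\|_\infty\asymp L^{2-2r}$.
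2. Locally uniformly in $y$,
$$(L^\kappa\rho,\ L^{r-1}u,\ L^{2r-2}\theta,\ L^\lambda B)(t,Ly)\to\big(\bar\varrho,\ \bar U,\ \bar\Theta,\ \det(\nabla\Phi)(\nabla\Phi)^{-1}P(\Phi)\big),$$
where $P\ne0$ is a homogeneous polynomial vector field of degree $n$.
3. The solution stays bounded in $C^2$ outside every neighbourhood of the origin.

If $u_*$ and $B_0$ have compact support, the energy relative to the constant far-field state is finite.

**Corollary 2.** The magnetic field blows up in finite time, from smooth non-vacuum data of finite energy, in each of the following cases.

* (a) Ideal MHD, for every $\gamma>4/3$.
* (b) $\gamma=5/3$, with any viscosity and conductivity as above and $\eta=\eta_0\theta^{-3/2}$, $\eta_0\ge0$. Here $\|B\|_\infty\asymp\|\rho\|_\infty^{2/3}\asymp(T-t)^{-2(r-1)/r}$, with $r$ close to $3-\sqrt3$.
* (c) Any $\gamma$ listed in (E2), including those in $(1,4/3]$, with any viscosity and conductivity as above and $\eta_0=0$.

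*Proof.* Part (a) follows from (E1). In (b), $\delta_1=\delta_2=4r-5\to7-4\sqrt3>0$ as $r\to r^*$. In (c), $\delta_1>0$ at $r=r^*$ because $\gamma<1+2/\sqrt3$. For $\gamma>4/3$ use case $n=0$. For $\gamma\le4/3$ use case $n=1$: at $r=r^*$ we have $\kappa=2\big(1+\sqrt{(\gamma-1)/2}\big)^{-2}$, which exceeds $1$ for $\gamma<7-4\sqrt2=1.343\ldots$ ∎

**Scope.** We claim nothing about incompressible MHD, and we do not claim stability. Constant positive resistivity is excluded for a real reason. In that case, Duhamel's formula and $\|u\|_\infty\lesssim(T-t)^{1/r-1}$ give
$$\sup_{[t_0,t]}\|B\|_\infty\le\|B(t_0)\|_\infty+C(T-t_0)^{1/r-1/2}\sup_{[t_0,t]}\|B\|_\infty .$$
Since $r<2$, the field then stays bounded in any implosion with these rates.

### Method

The key idea comes from [DY]. One perturbs a non-magnetic self-similar blowup by a field that decays in similarity variables, so that its feedback is harmless. The decay is slow enough that the field still grows in physical variables, and a left eigenfunctional of the linearized induction operator detects this growth.

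Here the required window is
$$0<\lambda<\gamma\kappa/2,\tag{2}$$
which holds in both cases of Theorem 1. The eigenfunctional is $B\mapsto\nabla^nB(0)$. The heuristic law $B\sim\rho^{2/3}$ for isotropic collapse is classical [Me].

The use of repulsivity at high order and the topological selection of unstable modes follow [MRRS, BCG, CGSS]. Polynomially weighted spaces on the whole space were used for implosions in [CCSV].

**Local theory.** Write (1) in the unknowns $(\log\rho,u,\log\theta,B)$, with the last equation in the form
$$B_t+u\cdot\nabla B+B\operatorname{div}u-B\cdot\nabla u=\eta\Delta B-\nabla\eta\times\operatorname{curl}B .$$
This form propagates $\operatorname{div}B=0$. The system is symmetric hyperbolic or symmetric hyperbolic–parabolic, and we use its standard local theory [Kat, VH, Kaw].

Data that differ from a constant by a Schwartz function have a unique maximal solution in the same class. It depends continuously on the data on compact subintervals of its lifespan. It continues as long as the $C^3$ norm of the unknowns is bounded. Continuation and persistence of decay follow from the usual $H^j$ estimates, with bounded approximations of polynomial weights, because these estimates are linear once the $C^3$ norm is bounded.

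## 2. The perturbation equation

Put $e^{-s}=L$ and $y=e^sx$. The time $t=0$ corresponds to $s=s_0$, where $T=e^{-rs_0}/r$. Write
$$\rho=e^{\kappa s}\varrho,\qquad u=e^{(r-1)s}U,\qquad\theta=e^{2(r-1)s}\Theta,\qquad B=e^{\gamma\kappa s/2}H .$$
From now on $\nabla=\nabla_y$. Let $\mathcal T=\partial_s+y\cdot\nabla$ and $D=\mathcal T+U\cdot\nabla$. The operator $\mathcal T$ annihilates functions of $x$. Constants are independent of $s_0$ unless stated otherwise.

Let $\chi=\chi(x)\in[0,1]$ be smooth and radial, equal to $1$ for $|x|\le x_0/2$ and to $0$ for $|x|\ge x_0$. Define a background by
$$\varrho_b=\bar\varrho^{\,\chi}(e^{-\kappa s}\rho_*)^{1-\chi},\qquad \Theta_b=\bar\Theta^{\chi}(e^{-2(r-1)s}\theta_*)^{1-\chi},$$
$$U_b=\chi\bar U+(1-\chi)e^{-(r-1)s}u_*,\qquad H_b=e^{-\gamma\kappa s/2}B_0,$$
where $\rho_*,u_*,\theta_*,B_0$ are evaluated at $x$. Set
$$\sigma=\Theta_b^{1/2},\quad p_b=\varrho_b\Theta_b,\quad h_b=p_b^{-1/2}H_b,\quad g=\sqrt{\gamma-1},\quad m=\min(1,e^{-s}\langle y\rangle).$$
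Our unknown is the relative perturbation $V=(q,v,\tau,h)\in\mathbb R^8$, defined by
$$\varrho=\varrho_be^q,\qquad U=U_b+\sigma v,\qquad\Theta=\Theta_be^{g\tau},\qquad H=p_b^{1/2}b,\qquad b=h_b+h .$$

For a function $f(s,y,V)$, write $f\in\mathcal S(\phi)$ if $|\partial_V^i\nabla^jf|\lesssim_{i,j}\phi\langle y\rangle^{-j}$ for all $i,j$, uniformly for $s\ge0$ and bounded $V$. By (P1) and (P2),
$$
\begin{gathered}
\sigma\asymp(e^sm)^{1-r},\qquad\varrho_b\asymp(e^sm)^{-\kappa},\qquad\nabla\log\sigma,\ \nabla\log\varrho_b\in\mathcal S(\langle y\rangle^{-1}),\\
U_b\in\mathcal S(\sigma),\qquad h_b\in\mathcal S(m^{\gamma\kappa/2}),\qquad\sigma h_b\in\mathcal S(e^{-(r-1)s}),\\
\mathcal T\log\varrho_b+\kappa,\quad\mathcal T\log\sigma+r-1,\quad\sigma^{-1}(\mathcal T+r-1)U_b\ \in\ \mathcal S(\sigma\langle y\rangle^{-1}).
\end{gathered}\tag{3}
$$
For example, $\mathcal T\log\varrho_b+\kappa=-\chi(\bar U\cdot\nabla\log\bar\varrho+\operatorname{div}\bar U)$. The bound on $\sigma h_b$ uses $\gamma\kappa/2>r-1$.

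Substituting into (1) gives
$$
\begin{aligned}
Dq+\sigma\operatorname{div}v&=\mathcal R_q,\\
Dv+\sigma e^{g\tau}\nabla(q+g\tau)-\sigma e^{-q}\operatorname{curl}h\times b&=\mathcal R_v+\mathcal D_v,\\
D\tau+g\sigma\operatorname{div}v&=\mathcal R_\tau+\mathcal D_\tau,\\
Dh+\sigma(b\operatorname{div}v-b\cdot\nabla v)&=\mathcal R_h+\mathcal D_h .
\end{aligned}\tag{4}
$$
With $\Xi=\operatorname{div}U_b+v\cdot\nabla\sigma$, the terms of order zero are
$$
\begin{aligned}
\mathcal R_q&=-(D\log\varrho_b+\kappa)-\Xi,\qquad\quad \mathcal R_\tau=-\tfrac2g(D\log\sigma+r-1)-g\Xi,\\
\mathcal R_v&=-\sigma^{-1}(D+r-1)U_b-(D\log\sigma+r-1)v-\sigma e^{g\tau}\nabla\log p_b\\
&\quad+\sigma e^{-q}\big(\operatorname{curl}h_b+\tfrac12\nabla\log p_b\times b\big)\times b,\\
\mathcal R_h&=-p_b^{-1/2}U\cdot\nabla H_b-\tfrac12(D\log p_b+\gamma\kappa)h-\Xi b+b\cdot\nabla U_b+(b\cdot\nabla\sigma)v .
\end{aligned}
$$
With $d_1=e^{-\delta_1s}\varrho_b^{-1}$ and $d_2=e^{-\delta_2s}\Theta_b^{-\beta}$, the dissipative terms are
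$$
\begin{aligned}
\mathcal D_v&=d_1e^{-q}\sigma^{-1}\operatorname{div}\mathbb S(U),\\
\mathcal D_\tau&=gd_1e^{-q}\Theta^{-1}\big(k\Delta\Theta+\mathbb S(U):\nabla U\big)+g\eta_0d_2e^{-q-(1+\beta)g\tau}p_b^{-1}|\operatorname{curl}H|^2,\\
\mathcal D_h&=\eta_0d_2e^{-\beta g\tau}p_b^{-1/2}\big(\Delta H+\beta\nabla\log\Theta\times\operatorname{curl}H\big).
\end{aligned}
$$
Let $\delta>0$ be the minimum of $r-1$ and of those $\delta_i$ assumed positive in Theorem 1.

**The hyperbolic part.** Write the left side of (4) as $\mathcal TV+M^i\partial_iV$, and put
$$A(V)=\operatorname{diag}(1,\ e^{-g\tau}I,\ 1,\ e^{-q-g\tau}I).$$
The matrices $AM^i$ are symmetric, by the identity $-(\xi\times h)\times b=\xi(h\cdot b)-h(\xi\cdot b)$. By (3), $M\in\mathcal S(\sigma)$ and $\mathcal R\in\mathcal S(\sigma\langle y\rangle^{-1})$.

Let $\bar M\in\mathcal S(\langle y\rangle^{1-r})$ and $\bar{\mathcal R}\in\mathcal S(\langle y\rangle^{-r})$ be the same expressions with $\chi\equiv1$ and $B_0=0$. They do not depend on $s$, and $\bar{\mathcal R}(y,0)=0$ by (P1). Moreover,
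$$M-\bar M\in\mathcal S(e^{-(r-1)s}),\qquad\mathcal R-\bar{\mathcal R}\in\mathcal S(e^{-(r-1)s}\langle y\rangle^{-1}).$$
Indeed, for $|x|\le x_0/2$ every term of the differences contains $h_b$ or a derivative of it, so the bound on $\sigma h_b$ applies. For $|x|\ge x_0/2$, both $\sigma$ and $\langle y\rangle^{1-r}$ are $O(e^{-(r-1)s})$.

Put $\Gamma^i=\bar M^i(y,0)$ and $Z=\partial_V\bar{\mathcal R}(y,0)$. By Taylor's formula, (4) becomes
$$\partial_sV=\mathcal LV+\mathcal N,\qquad\mathcal L=-y\cdot\nabla-\Gamma^i\partial_i+Z,\qquad\mathcal N=-\tilde\Gamma^i\partial_iV+F+\mathcal D,\tag{5}$$
where
$$\tilde\Gamma\in\mathcal S(e^{-\delta s})+\mathcal S(\langle y\rangle^{1-r})V,\qquad F\in\mathcal S(e^{-\delta s}\langle y\rangle^{-1})+\mathcal S(\langle y\rangle^{-r})\,V\otimes V.\tag{6}$$
With $\pi=(q+g\tau)/\sqrt\gamma$, the first-order part of $\mathcal L$ is given by
$$\Gamma^i\partial_iV\cdot V'=(\bar U\cdot\nabla V)\cdot V'+\bar c\,(\nabla\pi\cdot v'+\pi'\operatorname{div}v).\tag{7}$$
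The Lorentz force is quadratic in $H$, and the induction equation is linear in $H$. Hence $\mathcal L$ is block diagonal with respect to $V_f=(q,v,\tau)$ and $h$. We call its fluid block $\mathcal L_f$.

**The dissipative part.** We have $\mathcal D=\sum_\alpha\mathcal D^\alpha$, with one term for each diffusing unknown $V_\alpha$. These unknowns are $v$ if $\mu>0$, $\tau$ if $k>0$, and $h$ if $\eta_0>0$. By (3),
$$\mathcal D^\alpha=d\big[f_\alpha(V)\,\mathcal E_\alpha V_\alpha+Q_0+Q_1\nabla V+Q_2(\nabla V,\nabla V)\big],\qquad Q_i\in\mathcal S(\langle y\rangle^{i-2}).\tag{8}$$
Here $d\in\{d_1,d_2\}$, and $f_\alpha>0$ is a smooth scalar function. The operator $\mathcal E_\alpha$ is $\Delta$ or $\mu\Delta+(\mu+\mu')\nabla\operatorname{div}$, placed in row $\alpha$. The other rows of $\mathcal D^\alpha$ are the viscous or Joule heating, and they involve $\nabla V$ only through $\nabla V_\alpha$.

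Finally,
$$d\in\mathcal S(d),\qquad d\lesssim e^{-\delta s}\langle y\rangle.\tag{9}$$
To see the second bound, note that
$$d_1/\langle y\rangle\lesssim e^{-\delta_1s}\max(1,e^{(\kappa-1)s})=\max(e^{-\delta_1s},e^{-(r-1)s}).$$
The same computation applies to $d_2$, with $2\beta(r-1)$ in place of $\kappa$.

## 3. Linear estimates

We use the pointwise notation $|V|_j=\sum_{i\le j}\langle y\rangle^i|\nabla^iV|$, and we write $\Omega_R=\{|y|\le R\}$.

**Lemma 3.** There is $N_0$ such that the following holds for every $N\ge N_0$ and $a\in[0,1]$. There are smooth weights $\omega_{j,a}\asymp\langle y\rangle^{2j-3-2a}$, $0\le j\le N$, with
$$|\nabla\omega_{j,a}|\lesssim\langle y\rangle^{-1}\omega_{j,a},\qquad y\cdot\nabla\omega_{j,a}=\big(2j-3-2a+O(\langle y\rangle^{-1})\big)\omega_{j,a}.\tag{10}$$
For some $C$ and $R$, the inner product $\langle V,V'\rangle_{N,a}=\sum_{j\le N}\int\omega_{j,a}\nabla^jV\cdot\nabla^jV'$ satisfies, for all Schwartz $V$,
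$$\langle\mathcal LV,V\rangle_{N,a}\le-a\|V\|_{N,a}^2+C\|V\|^2_{L^2(\Omega_R)}.\tag{11}$$

*Proof.* Fix $C_0\ge1$ such that $|\Gamma^i\xi_i|\le C_0|\xi|$ and
$$|\partial_i\Gamma^i|+|Z|+|\nabla\bar U|+|\nabla\bar c|\le C_0\langle y\rangle^{-r}.$$
Put $\Lambda=4C_0/c_0$, $\psi=\Lambda+\langle y\rangle$ and $p=N-\frac32-a$. Dropping the index $a$, define
$$\omega_N=\psi^{2p},\qquad\omega_j=\langle y\rangle^{2j-3-2a}(1+\langle y\rangle^{-1})\quad(j<N).$$
Define $\zeta_j$ by $y\cdot\nabla\omega_j=(2j-3-2a-2\zeta_j)\omega_j$. Then
$$\zeta_N=p(\Lambda+\langle y\rangle^{-1})/\psi,\qquad \zeta_j=\tfrac12\langle y\rangle^{-1}+O(\langle y\rangle^{-2})\quad(j<N).$$
So (10) holds, and integration by parts gives
$$-\int\omega_j\nabla^j(y\cdot\nabla V)\cdot\nabla^jV=-\int(a+\zeta_j)\,\omega_j|\nabla^jV|^2 .$$

Call a term *lower order* if it is bounded by
$$C_N\int\langle y\rangle^{-r-3-2a}|V|_N|V|_{N-1}.$$
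For $j<N$, the contribution of $-\Gamma^i\partial_i+Z$ is lower order. For $j=N$ it is, up to lower order terms, at most
$$\int\Big(\frac{C_0p}\psi+C_0\langle y\rangle^{-r}\Big)\omega_N|\nabla^NV|^2-N\int\omega_N(\partial_l\Gamma^i)\,\partial_i\nabla^{N-1}V\cdot\partial_l\nabla^{N-1}V .$$

We evaluate the last integral with (7). Let $\tilde\pi$ and $\tilde v$ be corresponding components of $\nabla^{N-1}\pi$ and $\nabla^{N-1}v$. The acoustic part of the integrand is
$$\omega_N\,\partial_l\bar c\,\big(\partial_i\tilde\pi\,\partial_l\tilde v_i+\partial_l\tilde\pi\,\partial_i\tilde v_i\big).$$
Two integrations by parts show that these two summands have the same integral, up to lower order terms. Since $1+g^2=\gamma$, we have $2|\nabla^N\pi||\nabla^Nv|\le|\nabla^NV|^2$. The commutator term is therefore at most $N\int\varpi\,\omega_N|\nabla^NV|^2$ plus lower order terms, where
$$\varpi=|\nabla\bar c|-\lambda_{\min}(\nabla\bar U)\le\min\big(1-c_0,\ C_0\langle y\rangle^{-r}\big)$$
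by (P3).

Apart from $-a$, the total coefficient of $\omega_N|\nabla^NV|^2$ is thus at most
$$-\frac{p\Lambda}\psi+\frac{C_0p}\psi+C_0\langle y\rangle^{-r}+N\varpi\ \le\ \frac\Lambda\psi\Big(\frac52+2C_0-\frac{c_0N}2\Big).$$
Here we used $\psi/\Lambda=1+\langle y\rangle/\Lambda$ and $\varpi\psi/\Lambda\le1-\frac34c_0$. Choose $N_0\geq 3$ so that the last bracket is at most $-1$ for $N\ge N_0$. Young's inequality then gives
$$
\begin{aligned}
\langle\mathcal LV,V\rangle_{N,a}+a\|V\|_{N,a}^2\le{}&-\frac12\int\frac\Lambda\psi\,\omega_N|\nabla^NV|^2-\sum_{j<N}\int\zeta_j\omega_j|\nabla^jV|^2\\
&+C\int\langle y\rangle^{-r-3-2a}|V|_{N-1}^2 .
\end{aligned}
$$
Since $r>1$, the terms with $\zeta_j$ absorb the last integral outside a large ball $\Omega_R$. What remains is at most $C\|V\|^2_{H^{N-1}(\Omega_R)}$. Interpolating between $\|\nabla^NV\|_{L^2(\Omega_R)}$ and $\|V\|_{L^2(\Omega_R)}$ gives (11). ∎

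Let $X$ be the completion of $C_c^\infty(\mathbb R^3;\mathbb R^5)$ in $\|\cdot\|_{N_0,1}$. In case $n=1$ we restrict throughout to even $q,\tau$ and odd $v,h$. Both $\mathcal L$ and (1) preserve this parity.

**Lemma 4.** The operator $\mathcal L_f$ generates a strongly continuous semigroup on $X$, and its domain contains the Schwartz functions. There are $g_*>0$ and a finite-rank projection $\Pi$ commuting with the semigroup such that
$$\|e^{s\mathcal L_f}(1-\Pi)\|\lesssim e^{-g_*s},\qquad\operatorname{spec}\big(\mathcal L_f|_{\operatorname{Ran}\Pi}\big)\subset\{\operatorname{Re}\ge0\}.$$

*Proof.* In the variable $x=e^{-s}y$, the equation $\partial_sV_f=\mathcal L_fV_f$ is linear symmetric hyperbolic. On bounded time intervals, its coefficients and all their derivatives are bounded. So its flow preserves $C_c^\infty$. By (11), the flow extends to a strongly continuous semigroup on $X$, with $C_c^\infty$ as a core. Cutting off shows that Schwartz functions lie in the domain.

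Define $\mathcal C$ by $\langle\mathcal CV,V'\rangle_X=C\langle V,V'\rangle_{L^2(\Omega_R)}$. It is compact by Rellich's theorem, and (11) gives $\|e^{s(\mathcal L_f-\mathcal C)}\|\le e^{-s}$. A compact perturbation does not change the essential growth bound, so that of $e^{s\mathcal L_f}$ is at most $-1$.

Consequently, the spectrum in $\{\operatorname{Re}\ge-\frac12\}$ consists of finitely many eigenvalues of finite multiplicity, and the semigroup decays exponentially on their spectral complement [EN, §§IV.2, V.3]. Take $\Pi$ to be the spectral projection for $\{\operatorname{Re}\ge0\}$. It preserves real functions. ∎

We now fix $\varepsilon>0$ and then an integer $K$ with
$$\varepsilon\le\min\Big(\frac\delta2,\ \frac{g_*}3,\ \frac{\gamma\kappa/2-\lambda}2\Big),\qquad K\ge\max\Big(N_0+4,\ 2+\frac{12}\varepsilon\Big).\tag{12}$$
This is possible by (2). Take the weights of Lemma 3 with $N=K$, and fix $R$ so that (11) holds for both $a=0$ and $a=\varepsilon$. Put
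$$W_j=\omega_{j,0}+e^{2\varepsilon s}\omega_{j,\varepsilon}\asymp m^{-2\varepsilon}\langle y\rangle^{2j-3},\qquad d\Sigma=m^{-2\varepsilon}\langle y\rangle^{-3}dy,\qquad\|V\|^2=\int|V|_K^2\,d\Sigma .$$
The parameter $s_0$ is chosen last, and large.

## 4. The nonlinear energy estimate

In Sections 4 and 5, $V$ is a Schwartz solution of (5) on an interval starting at $s_0$, with
$$\|V(s)\|\le1.\tag{13}$$
Sobolev's inequality on the ball with centre $y$ and radius $\langle y\rangle/2$ gives
$$|V|_{K-2}\lesssim m^\varepsilon.\tag{14}$$
We also have
$$\langle y\rangle^{1-r}m^{i\varepsilon}\le e^{-i\varepsilon s}\quad(i=1,2),\qquad\int\langle y\rangle^{-2}d\Sigma\lesssim e^{2\varepsilon s}.\tag{15}$$
Together with (6), (8) and (9), these bounds imply
$$|\mathcal N|_{K-4}\lesssim e^{-2\varepsilon s}\langle y\rangle^{-1},\qquad\|\mathcal N_f\|_X\lesssim e^{-2\varepsilon s},\qquad|\mathcal TV|\lesssim e^{-\varepsilon s}.\tag{16}$$

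In a product of derivatives of $V$ of total order at most $K+2$, at most one factor has order above $K-2$. The other factors are bounded by (14). All product estimates below are therefore pointwise.

**Lemma 5.** The energy $E=\frac12\sum_{j\le K}\int W_j\,A(V)\nabla^jV\cdot\nabla^jV$ satisfies $E\asymp\|V\|^2$ and
$$E'\le Ce^{2\varepsilon s}\|V\|_{L^2(\Omega_R)}^2+Ce^{-\varepsilon s}.$$

*Proof.* The equivalence follows from (14). Put $\dot W_j=(\mathcal T+3-2j)W_j$. By (10), $|\dot W_j|\lesssim W_j/\langle y\rangle$. We have
$$E'=\sum_j\int\Big[\tfrac12\big(\dot W_jA+W_j\,\mathcal TA\big)\nabla^jV\cdot\nabla^jV+W_j\,A\nabla^jV\cdot\nabla^j\mathcal TV\Big].$$
If we replace $A$ by $I$, and $\mathcal TV$ by $-\Gamma^i\partial_iV+ZV$, the right side becomes
$$\sum_{a\in\{0,\varepsilon\}}e^{2as}\big(a\|V\|_{K,a}^2+\langle\mathcal LV,V\rangle_{K,a}\big)\le Ce^{2\varepsilon s}\|V\|^2_{L^2(\Omega_R)}.$$
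It remains to bound the errors in this replacement from above by $Ce^{-\varepsilon s}$.

*The symmetrizer.* We have $|A-I|/\langle y\rangle\lesssim m^\varepsilon/\langle y\rangle\le e^{-\varepsilon s}$, and $|\mathcal TA|\lesssim e^{-\varepsilon s}$ by (16). This handles the terms with $\mathcal TA$ and $\dot W_j(A-I)$. It also handles the terms in which $A-I$ multiplies $[\nabla^j,\Gamma^i]\partial_iV$ or $\nabla^j(ZV)$.

*The principal part.* The matrices $S^i=AM^i-\Gamma^i$ are symmetric. By (6), (14) and (15), $|S|_1\lesssim e^{-\varepsilon s}$. One integration by parts gives
$$\Big|\int W_j\,S^i\partial_i\nabla^jV\cdot\nabla^jV\Big|\lesssim e^{-\varepsilon s}.$$

*Commutators and forcing.* By (6), (14) and (15), for $j\le K$,
$$\langle y\rangle^j\big|[\nabla^j,\tilde\Gamma^i]\partial_iV\big|+|F|_K\lesssim e^{-\varepsilon s}|V|_K+e^{-\delta s}\langle y\rangle^{-1}.$$
By (13) and (15), these terms contribute at most $C(e^{-\varepsilon s}+e^{-(\delta-\varepsilon)s})\le Ce^{-\varepsilon s}$.

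*Dissipation.* Differentiating (8) gives
$$\nabla^j\mathcal D^\alpha=d\big[f_\alpha\mathcal E_\alpha\nabla^jV_\alpha+Q'\nabla^{j+1}V+Q''\big],$$
where $Q'=0$ unless $j=K$, and
$$|Q'|_1\lesssim\langle y\rangle^{-1},\qquad|Q''|\lesssim\langle y\rangle^{-j-2}(1+|V|_K).$$
The matrix $A$ is a positive scalar on each block. By the structure stated after (8), in each monomial of $A\nabla^jV\cdot Q'\nabla^{j+1}V$ at least one of the two displayed derivatives falls on $V_\alpha$. If the derivative of order $j+1$ does not, we integrate by parts once. We also integrate by parts in the term with $\mathcal E_\alpha$, using $\mu+\mu'\ge0$. This yields
$$
\begin{aligned}
\int W_jA\nabla^jV\cdot\nabla^j\mathcal D^\alpha\le{}&\int W_j\,d\,\Big(-c|\nabla^{j+1}V_\alpha|^2+\frac C{\langle y\rangle}|\nabla^{j+1}V_\alpha||\nabla^jV|\Big)\\
&+C\int\frac d{\langle y\rangle^2}(1+|V|_K)|V|_K\,d\Sigma .
\end{aligned}
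$$
By Young's inequality, the first integral on the right is at most a constant times the second. By (9), (13) and (15), the second is $O(e^{-(\delta-\varepsilon)s})=O(e^{-\varepsilon s})$. ∎

## 5. The magnetic field

Assume in addition that $h(s_0)=0$, which means $B|_{t=0}=B_0$. Define
$$G(s,y)=e^{ns_0-\lambda(s-s_0)}B(t,e^{-s}y).$$
Then $G(s_0)$ is bounded in $C^n$ on each ball, uniformly in $s_0$, and $\nabla^nG(s_0,0)=\nabla_x^nB_0(0)$.

**Lemma 6.** Under (13), for every $R'>0$,
$$\|G(s)\|_{C^n(\Omega_{R'})}\lesssim_{R'}1,\qquad\|h(s)\|_{L^\infty(\Omega_{R'})}\lesssim_{R'}e^{-2\varepsilon s}.\tag{17}$$
Suppose also that $s_0$ is large and that (13) holds on $[s_0,\infty)$. Then $\sup_s\|G(s)\|_\infty<\infty$, and $G(s)\to\det(\nabla\Phi)(\nabla\Phi)^{-1}P(\Phi)$ locally uniformly, where $P\ne0$ is a homogeneous polynomial field of degree $n$.

*Proof.* **Step 1: the equation.** With $\tilde U=U-\bar U$, the induction equation reads
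$$\partial_sG+w\cdot\nabla G+\lambda G+G\operatorname{div}\bar U-G\cdot\nabla\bar U=f,\tag{18}$$
where
$$f=-\tilde U\cdot\nabla G-G\operatorname{div}\tilde U+G\cdot\nabla\tilde U+\eta_0d_2e^{-\beta g\tau}\big(\Delta G+\beta\nabla\log\Theta\times\operatorname{curl}G\big).$$
By (3), (14) and (15), $|\tilde U|_2\lesssim e^{-\varepsilon s}$. With (9), this gives $|f|_1\lesssim e^{-\varepsilon s}|G|_3$.

Interpolation removes this loss of derivatives. By (3) and (14), $|H|_{K-2}\lesssim1$. Since $\gamma\kappa<2$, it follows that $|G|_{K-2}\lesssim e^{2s}$. Put $\vartheta=3/(K-2)$, so that $\vartheta\le\varepsilon/4$ by (12). Then
$$\|G\|_{C^3(\Omega_{R'})}\lesssim\|G\|_{C^0(\Omega_{R'})}^{1-\vartheta}\,e^{2\vartheta s}.$$
The same interpolation applies, after rescaling, on each ball with centre $y$ and radius $\langle y\rangle/2$. Hence
$$\|f\|_{C^1(\Omega_{R'})}\lesssim e^{-\varepsilon s/2}\big(1+\|G\|_{C^0(\Omega_{R'})}\big),\qquad\|f\|_\infty\lesssim e^{-\varepsilon s/2}\big(1+\|G\|_\infty\big).\tag{19}$$

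**Step 2: straightening the flow.** Put $\nu=1-\kappa/3>0$. In both cases $\lambda=2-(n+2)\nu$. So (18) can be written as
$$\partial_sG+\big(w\cdot\nabla G-G\cdot\nabla w+G\operatorname{div}w\big)-(n+2)\nu G=f .$$
The bracket is the Lie derivative along $w$ of the two-form associated with $G$.

Let $\mathcal M(|y|)=\int_{\Omega_{|y|}}\bar\varrho$. By (P1), $\operatorname{div}(\bar\varrho w)=3\nu\bar\varrho$. Integrating over a ball gives $w\cdot\nabla\mathcal M=3\nu\mathcal M$. The map $\Phi$ is smooth and radial, and $|\Phi|^3$ is a constant multiple of $\mathcal M$. Therefore
$$w\cdot\nabla\Phi=\nu\Phi,\qquad\det\nabla\Phi=\bar\varrho/\bar\varrho(0)>0,\qquad\nabla\Phi(0)=I .$$
Thus $\xi=\Phi(y)$ maps $\Omega_{R'}$ diffeomorphically onto a ball, and it sends $w$ to the field $\nu\xi$.

Push the two-form forward by setting $\hat G(\Phi(y))=\nabla\Phi\,G/\det\nabla\Phi$, and define $\hat f$ in the same way. Then
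$$\partial_s\hat G+\nu(\xi\cdot\nabla_\xi-n)\hat G=\hat f.$$
Differentiating $n$ times and integrating along characteristics gives
$$\nabla^n\hat G(s,\xi)=(\nabla^n\hat G)(s_0,e^{-\nu(s-s_0)}\xi)+\int_{s_0}^s(\nabla^n\hat f)(s',e^{-\nu(s-s')}\xi)\,ds'.\tag{20}$$

If $n=1$, then $\hat G(s,0)=0$ by parity. So in both cases $\sup_{\Phi(\Omega_{R'})}|\nabla^n\hat G|\asymp\|G\|_{C^n(\Omega_{R'})}$. Now (19), (20) and Gronwall's inequality give the first bound in (17). Consequently $|H|+|H_b|\lesssim e^{-(\gamma\kappa/2-\lambda)s}$ on $\Omega_{R'}$. With (12), this gives the second bound.

**Step 3: the limit.** By (17), (19) and dominated convergence, the right side of (20) converges, uniformly on $\Phi(\Omega_{R'})$, to the constant tensor
$$\nabla_x^nB_0(0)+\int_{s_0}^\infty\nabla^n\hat f(s',0)\,ds'=\nabla_x^nB_0(0)+O(e^{-\varepsilon s_0/2}).$$
This tensor does not depend on $R'$, and it is nonzero for large $s_0$. Hence $\hat G\to P\ne0$.

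**Step 4: the global bound.** Choose $R'$ so that $|\operatorname{div}\bar U|+|\nabla\bar U|\le\lambda$ outside $\Omega_{R'}$. In that region, (18) gives $\frac d{ds}|G|\le|f|$ along integral curves of $w$. Follow such a curve backwards until it reaches $\Omega_{R'}$ or the time $s_0$. By (17) and (19),
$$\|G(s)\|_\infty\le\|G(s_0)\|_\infty+C+C\int_{s_0}^se^{-\varepsilon s'/2}\big(1+\|G(s')\|_\infty\big)\,ds' .$$
Gronwall's inequality completes the proof. ∎

## 6. Proof of Theorem 1

**The data.** Since $C_c^\infty$ is dense in $X$ and $\Pi$ has finite rank, there is a linear map $\iota:\operatorname{Ran}\Pi\to C_c^\infty$ with $\Pi\iota=\mathrm{id}$. By Lemma 4 and the Jordan form, $\operatorname{Ran}\Pi$ has a Euclidean norm for which
$$\mathcal L_fz\cdot z\ge-\tfrac\varepsilon4|z|^2 .$$
For $z_0$ in the closed unit ball of $\operatorname{Ran}\Pi$, take
$$V_f(s_0)=e^{-3\varepsilon s_0/2}\,\iota z_0,\qquad h(s_0)=0 .$$
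These perturbations are supported in a fixed ball in $y$. For large $s_0$, the physical data therefore have the form stated in the theorem. Also $\|V(s_0)\|^2\lesssim e^{-\varepsilon s_0}$.

Put $z(s)=\Pi V_f(s)$. Let $s_*(z_0)$ be the supremum of the times up to which the solution exists and satisfies
$$\|V(s)\|\le1,\qquad|z(s)|\le e^{-3\varepsilon s/2}.\tag{21}$$

**Improving the first bound.** While (21) holds, Duhamel's formula, Lemma 4, (12) and (16) give
$$\|(1-\Pi)V_f(s)\|_X\lesssim e^{-g_*(s-s_0)}e^{-3\varepsilon s_0/2}+\int_{s_0}^se^{-g_*(s-s')}e^{-2\varepsilon s'}ds'\lesssim e^{-3\varepsilon s/2}.$$
Together with (21) and (17), this yields $\|V\|_{L^2(\Omega_R)}\lesssim e^{-3\varepsilon s/2}$. Lemma 5 then gives $E'\le Ce^{-\varepsilon s}$. Hence, for large $s_0$,
$$\|V(s)\|^2\le Ce^{-\varepsilon s_0}\le\tfrac14.\tag{22}$$
By (14), the $C^3$ norm of $(\log\rho,u,\log\theta,B)$ is bounded on bounded $s$-intervals. So if $s_*<\infty$, the solution continues past $s_*$, and $|z(s_*)|=e^{-3\varepsilon s_*/2}$.

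**Choosing $z_0$.** We have $z'=\mathcal L_fz+O(e^{-2\varepsilon s})$. At any time $s\le s_*$ at which $e^{3\varepsilon s}|z|^2=1$, it follows that
$$\frac d{ds}\big(e^{3\varepsilon s}|z|^2\big)\ge3\varepsilon-\frac\varepsilon2-Ce^{-\varepsilon s/2}>0 .$$
Suppose that $s_*(z_0)<\infty$ for every $z_0$. This transversality, (22) and continuous dependence on the data make $s_*$ continuous. They also give $s_*=s_0$ when $|z_0|=1$. Then
$$z_0\mapsto e^{3\varepsilon s_*/2}z(s_*)$$
is a continuous retraction of the closed unit ball onto its boundary, which is impossible. So $s_*(z_0)=\infty$ for some $z_0$. If $\Pi=0$, this follows directly from (22).

**Conclusion.** For this $z_0$, the solution is smooth on $[0,T)$ and (14) holds for all $s\ge s_0$. Thus $V$ is bounded and tends to zero locally uniformly in $y$. With (3), this proves statements 1 and 2 for $\rho$, $u$ and $\theta$. For the lower bound on $u$, note that $\bar U\not\equiv0$, since $\operatorname{div}\bar U(0)=-\kappa$.

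For the magnetic field,
$$L^\lambda B(t,Ly)=e^{-(\lambda+n)s_0}G(s,y).$$
So Lemma 6 proves statements 1 and 2 for $B$, after absorbing the constant factor into $P$.

Finally, on $\{|x|\ge c\}$ both $m$ and $e^{-s}\langle y\rangle$ are bounded below. There, (3) and (14) bound the physical fields and their $x$-derivatives up to order $K-2$. This proves statement 3. ∎
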